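\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{remark}[definition]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\sd}{\mathsf{d}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\dd}{\,\mathrm{d}}

\begin{document}

\title[Loss of perimeter in minimizing movements]{Loss of perimeter in minimizing movements for incompressible flows with phase transition}
\author{Claude}
\date{Autonomous unpublished manuscript}

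\begin{abstract}
We consider the minimizing movement schemes for the Mullins--Sekerka flow and for the Muskat flow with phase transition, the incompressible case of the Verigin problem. Distributional solutions are obtained from such schemes under the hypothesis of Luckhaus and Sturzenhecker that no perimeter is lost as the time step vanishes. We prove that this hypothesis is false in general. In every dimension it fails for a smooth initial set, without forcing, on tori that are arbitrarily close to flat. A double interface stays hidden for an interval of time and then reappears, so that the perimeter of the limit jumps up. In two dimensions we also prove that a generic H\"older potential restores the hypothesis for all initial sets. The homogeneous Euclidean case without potential remains open.

\vspace{5pt}
\noindent\textbf{MSC 2020:} 35R35, 49Q20, 49Q22, 53E10, 76D27, 76S05.
\end{abstract}

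\maketitle

\section{Introduction}

The Verigin problem with phase transition describes two compressible phases of a fluid which fill a porous medium and exchange mass across their interface. For incompressible phases it becomes the Muskat flow with phase transition. If the density contrast is also negligible, one arrives at the Mullins--Sekerka flow.

Let $M$ be a $d$-dimensional Riemannian torus, let $\chi$ be the indicator function of the set $E(t)\subset M$ occupied by one phase, and let $\Gamma=\partial E(t)$. Both incompressible flows take the form
\begin{equation}\label{eq:system}
\partial_t\chi=\dv(\rho\nabla\phi)\quad\text{in }M,\qquad\qquad \phi=H_\sigma+g\quad\text{along }\Gamma .
\end{equation}
Here $\phi$ is the chemical potential, $\sigma>0$ is the surface tension, $H_\sigma=\sigma H+\partial_\nu\sigma$ is the weighted mean curvature, and $g$ is a given potential. The coefficient $\rho$ is the density for the Muskat flow and equals $1$ for the Mullins--Sekerka flow. The system is the gradient flow of
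\[
\mathcal E(E)=P(E)+\int_E g,\qquad P(E)=\int_{\partial^*E}\sigma\dd\cH^{d-1},
\]
for the Wasserstein distance in the first case and for the $H^{-1}$ distance in the second.

Implicit time discretization with step $h$ produces sets $E^h(t)$ which converge in $L^1$, along a subsequence, to a \emph{flat flow} $E(t)$. To pass to the limit in the curvature, Luckhaus and Sturzenhecker \cite{LS} assumed that
\begin{equation}\label{eq:LS}
\int_0^T P(E^h(t))\dd t\longrightarrow\int_0^T P(E(t))\dd t .
\end{equation}
The same kind of assumption underlies the Wasserstein constructions for the Hele-Shaw and Muskat problems \cite{Otto,CL,JKM}. Kubin, Laux and Marveggio \cite{KLM} recently showed that for the compressible Verigin problem the convergence of the perimeters can be proved. As in the work of Luckhaus on the Stefan problem \cite{Luckhaus}, the reason is that the phase can be changed without moving any mass, which makes the discrete sets almost minimal. This argument is not available for incompressible phases. The question is whether \eqref{eq:LS} is true nevertheless.

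We show that it is not. Theorem~\ref{thm:main} gives, for both schemes and every $d\ge2$, a smooth initial set for which \eqref{eq:LS} fails along every sequence $h\to0$. There is no potential. The surface tension can be taken constant and the metric arbitrarily close to flat, or the metric flat and the surface tension arbitrarily close to constant. The lost perimeter also affects the visible dynamics. After following a smooth solution for a while, the flat flow leaves it by growing a new layer of one phase, and its perimeter jumps up.

The obstacle to such an example is a mismatch of scales. By scaling, one step of the scheme can puncture a film thinner than $h^{1/3}$. A hidden interface therefore needs a film whose width $w$ tends to zero more slowly than that. Since the initial set does not depend on $h$, this width has to come from the discretization error, which on a smooth flow is only of order $h$. We amplify the error by an instability. A film moves with velocity of order $H_\sigma/w$. We let it evaporate while it balances on an unstable minimal hypersurface, so that perturbations grow like a large negative power of $w$. The truncation error turns out to have a sign, and it pushes the film off while $w$ is still at least of order $h^{1/20}$. The film then slides to a stable minimal hypersurface, where the medium is designed so that evaporation and condensation cancel.

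Our second result goes in the opposite direction. On a hidden curve the two sheets have opposite curvatures, so $\phi=g$ there. Since $\phi\in H^1$, this cannot happen if $g$ is too irregular along curves. Theorem~\ref{thm:generic} states that in two dimensions, for a generic H\"older potential, \eqref{eq:LS} holds for all initial sets. This gives distributional solutions without any assumption on the approximation.

We now place these results in the literature. For mean curvature flow, \eqref{eq:LS} is known for mean convex sets \cite{DPL}, and De Gennaro and Stuvard \cite{DGS} recently identified flat flows without assuming it, in ambient dimension at most seven. For the Mullins--Sekerka flow, R\"oger \cite{Roeger} and Hensel and Stinson \cite{HS} avoid \eqref{eq:LS} by passing to varifolds. They build on the theorem of Sch\"atzle \cite{Sch01}, from which we take the idea that higher multiplicity forces the curvature to vanish; see also \cite{RT}. Loss of area in approximations of the Gibbs--Thomson law was exhibited in \cite{Sch97}. The long-time behavior of planar flat flows is studied in \cite{JMPS,ADK}. For the two schemes considered here, we know of no earlier example of a fixed initial set that violates \eqref{eq:LS}.

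Two questions are not settled here. We do not decide \eqref{eq:LS} when the metric is flat, $\sigma$ is constant and $g=0$; Theorem~\ref{thm:main} only shows that a proof in this case cannot be stable under smooth perturbations of the medium. We also do not treat flows without phase transition.

The paper is organized as follows. Section~\ref{sec:model} derives the model, and Section~\ref{sec:results} states the results. Section~\ref{sec:discrete} collects general facts on the discrete problem, which is solved for layered sets in Section~\ref{sec:layers}. The two theorems are proved in Sections~\ref{sec:loss} and~\ref{sec:generic}. Two auxiliary lemmas are proved in the appendices.

\vspace{2mm}
\paragraph{\bfseries Notation.}
We write $\chi_E$ for the indicator function of $E$, $\partial^*E$ for its reduced boundary, $\nu$ for its outer normal, and $\dv_\tau$ for the tangential divergence. The mean curvature of a small ball is positive. Sets are identified up to null sets. For $\psi$ with zero mean, $\|\psi\|_{H^{-1}}=\|\nabla\Delta^{-1}\psi\|_{L^2}$. We put $\T^n=\R^n/\Z^n$, and $c^\alpha$ denotes the closure of $C^\infty$ in $C^\alpha$. The positive constants $c$ and $C$ never depend on $h$.

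\section{Derivation of the model}\label{sec:model}

We start from the Verigin problem with phase transition \cite{PS,KLM} and give the phases constant densities, $\rho_-$ in $E$ and $\rho_+>0$ outside. We normalize $\rho_-=\rho_++1$, so that $\rho=\rho_++\chi$. Let $\pi$ be the pressure and let $g\chi$ be the bulk free energy density. The chemical potential is then $\phi=(\pi+g\chi)/\rho$, and it is continuous across $\Gamma$. Conservation of mass and Darcy's law read
\[
\partial_t\rho+\dv(\rho\mathbf u)=0,\qquad \mathbf u=-\nabla\phi .
\]
The Young--Laplace law $\pi_--\pi_+=H_\sigma$ becomes $\phi=H_\sigma+g$. This is \eqref{eq:system}. Replacing $\rho$ by $1$ gives the Mullins--Sekerka flow. In both cases smooth solutions preserve $|E|$ and satisfy
\[
\frac{\mathrm d}{\mathrm dt}\mathcal E(E(t))=-\int_M\rho|\nabla\phi|^2 .
\]

\subsection{Our setting}
The metric and $\sigma$ are smooth, and $g$ is continuous. For sets of equal volume we consider two distances.
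\begin{itemize}
\item[(W)] $\sd(E,F)=W_2(\rho_E,\rho_F)$, where $\rho_E=\rho_++\chi_E$ and $\rho_-=\rho_++1$.
\item[(H)] $\sd(E,F)=\|\chi_E-\chi_F\|_{H^{-1}}$. In this case we put $\rho_E\equiv\rho_+=\rho_-=1$.
\end{itemize}
Case (W) gives the scheme of \cite{KLM} with the density constrained to its two values. Case (H) gives the scheme of \cite{LS}.

\section{Minimization problem and main results}\label{sec:results}

Let $E_0$ have finite perimeter and $0<|E_0|<|M|$. For $h>0$ we set $E^h_0=E_0$ and choose
\begin{equation}\label{eq:scheme}
E^h_n\in\operatorname*{arg\,min}\Big\{\frac1{2h}\sd^2(F,E^h_{n-1})+\mathcal E(F):\ |F|=|E_0|\Big\}.
\end{equation}
Minimizers exist by the direct method. The \emph{discrete flow} is $E^h(t)=E^h_{\lfloor t/h\rfloor}$. A \emph{flat flow} is a family $E(t)$ such that $E^h(t)\to E(t)$ in $L^1$ for all $t\in[0,T]$, along some sequence $h\to0$.

\begin{theorem}\label{thm:main}
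Let $d\ge2$ and $g=0$, and let $\sd$ be given by \textup{(W)} or \textup{(H)}. There exist a metric on the torus $M$, a surface tension $\sigma$, a smooth set $E_0$, times $0<t_0<t_1<T$, and a smooth solution $(\bar E(t))_{t\in[t_0,T]}$ of \eqref{eq:system} with the following properties. For all small $h$ the discrete flow is unique on $[0,T]$, and as $h\to0$:
\begin{itemize}
\item[(i)] For $t\in[0,t_0)$, the sets $E^h(t)$ and their perimeters converge to those of a smooth solution.
\item[(ii)] For $t\in(t_0,t_1]$, we have $E^h(t)\to\bar E(t)$ in $L^1$, but
\[
\lim_{h\to0}P(E^h(t))\ge P(\bar E(t))+1 .
\]
\item[(iii)] For $t\in(t_1,T]$, every flat flow satisfies $E(t)\neq\bar E(t)$ and
\[
P(E(t))\ge P(E(t_1))+1 .
\]
\end{itemize}
In particular, \eqref{eq:LS} fails for every flat flow. One can take $\sigma\equiv1$ and the metric arbitrarily close to a flat one in $C^\infty$. Alternatively, one can take the metric flat and $\sigma$ arbitrarily close to $1$ in $C^\infty$.
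\end{theorem}

\begin{remark}
On $[0,t_1]$ the flat flow solves \eqref{eq:system} classically, except at $t_0$. What fails, besides \eqref{eq:LS}, is the gradient flow structure of the limit. By (iii), its energy does not agree almost everywhere with a nonincreasing function. Hence the varifold in the solution concept of \cite{HS} carries information which the sets $E(t)$ do not.
\end{remark}

\begin{definition}
A function $g\in C^0(\T^2)$ is \emph{rough} if, for every immersed $C^{1,1/2}$ arc $\gamma:[0,1]\to\T^2$ and every $\varphi\in H^{1/2}(0,1)$, the set $\{g\circ\gamma=\varphi\}$ has measure zero.
\end{definition}

\begin{theorem}\label{thm:generic}
For $0\le\alpha<\frac12$, the rough functions form a dense $G_\delta$ subset of $c^\alpha(\T^2)$. Let $g$ be rough. Then for every metric on $M=\T^2$, every $\sigma$, both distances, every $E_0$ and every $T>0$, each flat flow satisfies, along its defining sequence,
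\begin{equation}\label{eq:L1conv}
\int_0^T|P(E^h(t))-P(E(t))|\dd t\longrightarrow0 .
\end{equation}
Moreover, $\mathcal E(E(t))$ agrees almost everywhere with a nonincreasing function, and there is $\phi\in L^2(0,T;H^1(M))$ such that
\begin{align}
&\int_0^T\!\!\int_M\big(\chi_E\,\partial_t\eta-\rho_E\nabla\phi\cdot\nabla\eta\big)+\int_{E_0}\eta(\cdot,0)=0,\label{eq:weak1}\\
&\int_{\partial^*E(t)}\big(\sigma\dv_\tau\xi+\nabla\sigma\cdot\xi+g\,\xi\cdot\nu\big)\dd\cH^{1}=\int_{E(t)}\dv(\phi\,\xi)\label{eq:weak2}
\end{align}
for all $\eta\in C_c^\infty(M\times[0,T))$, all smooth vector fields $\xi$, and almost every $t$.
\end{theorem}

By Theorem~\ref{thm:main}, some condition on $g$ is necessary here.

\section{Time-discrete problem}\label{sec:discrete}

Given sets $E,F$ of equal volume, we define a potential $\phi=\phi_{F,E}$ up to a constant. In case (H) it solves $h\Delta\phi=\chi_F-\chi_E$. In case (W), $-h\phi$ is the Kantorovich potential from $\rho_F$ to $\rho_E$ for the cost $\frac12\dist^2$, so that $\exp(h\nabla\phi)$ is the optimal map \cite{McCann}.

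\begin{lemma}\label{lem:potential}
We have
\begin{equation}\label{eq:loeper}
\|\chi_F-\chi_E\|_{H^{-1}}\le C\,\sd(F,E),\qquad h^2\int_M\rho_F|\nabla\phi_{F,E}|^2=\sd^2(F,E).
\end{equation}
For fixed $h$ and $E$, the function $F\mapsto\sd^2(F,E)$ is Lipschitz continuous in $L^1$, and
\begin{equation}\label{eq:firstvar}
\frac{\sd^2(\tilde F,E)-\sd^2(F,E)}{2h}=-\int_M\phi_{F,E}\,(\chi_{\tilde F}-\chi_F)+o(|\tilde F\triangle F|).
\end{equation}
\end{lemma}

\begin{proof}
The identity in \eqref{eq:loeper} follows from the definition of $\phi$, and the inequality is trivial in case (H). In case (W) it is Loeper's estimate $\|\rho_1-\rho_2\|_{H^{-1}}\le\max_i\|\rho_i\|_\infty^{1/2}W_2(\rho_1,\rho_2)$ on a flat torus \cite{Loeper}, to which $M$ is bi-Lipschitz equivalent.

By convexity in case (H), and by duality in case (W), the left side of \eqref{eq:firstvar} lies between $-\int\phi_{F,E}(\chi_{\tilde F}-\chi_F)$ and $-\int\phi_{\tilde F,E}(\chi_{\tilde F}-\chi_F)$. The normalized potentials are uniformly bounded, and they depend continuously on $F\in L^1$ in the uniform norm. In case (H) this is elliptic regularity. In case (W) the potentials are equi-Lipschitz, and they are unique because $\rho_F>0$; see \cite[Theorem 1.52 and Proposition 7.18]{Sant}.
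\end{proof}

Comparing $E^h_n$ with $E^h_{n-1}$ in \eqref{eq:scheme} shows that $\mathcal E(E^h_n)$ is nonincreasing and that
\begin{equation}\label{eq:apriori}
\sup_nP(E^h_n)+\sum_n\frac{\sd^2(E^h_n,E^h_{n-1})}{h}\le C .
\end{equation}
By \eqref{eq:loeper}, $\|\chi_{E^h(t)}-\chi_{E^h(t')}\|_{H^{-1}}\le C(|t-t'|+h)^{1/2}$. Since $BV$ embeds compactly in $L^1$, every sequence $h\to0$ has a subsequence that defines a flat flow.

\section{Layered sets}\label{sec:layers}

In this section and the next, $g=0$.

\subsection{The medium}
Put $b=1/200$. Fix $f\in C^\infty(\R/4\Z)$ whose derivative $p=f'$ satisfies
\begin{equation}\label{eq:p}
\begin{aligned}
&p(r)=|r|\ \text{ on }[-\tfrac32,-\tfrac12]\cup[\tfrac12,\tfrac{11}{10}],\qquad p(r)>r\ \text{ on }(\tfrac{11}{10},\tfrac32],\\
&p(-b)=p(0)=0,\qquad p>0\ \text{ on }(-b,0),\qquad p<0\ \text{ on }(0,b],\\
&p'(-b)=\frac{\rho_+}{2\rho_-},\qquad p'(0)<0 .
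\end{aligned}
\end{equation}
The condition $\int p=0$ can be arranged on $(\frac32,\frac52)$. For $\varepsilon>0$, define $\ell$ and $k$ by one of the two choices
\[
\ell=(1+\varepsilon f)^{-1},\quad k=\ell^2,\qquad\text{or}\qquad \ell=1-\varepsilon f,\quad k=1 .
\]
On $M=(\R/4\Z)\times\T^{d-1}$, with coordinates $(r,\theta)$, we take the metric and surface tension
\[
k\,(\mathrm dr^2+\mathrm d\theta_1^2)+\mathrm d\theta_2^2+\dots+\mathrm d\theta_{d-1}^2,\qquad \sigma=\ell k^{-1/2}.
\]
The first choice has $\sigma\equiv1$, and the second has a flat metric. We fix any $\varepsilon$ so small that $0.9\le k,\ell\le1.1$. From now on constants may depend on $\varepsilon$.

We use the coordinate $s$ with $\mathrm ds=k\dd r$, denote its period by $L$, and regard $r,k,\ell$ as functions of $s$. The volume form is $\mathrm ds\dd\theta$, and $\Delta\phi=(k\phi')'$ for functions of $s$. The slice $\{s\}\times\T^{d-1}$ has weighted area $\ell(s)$, and for both choices
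\[
\ell'(s)=-\varepsilon\,p(r(s)).
\]
Define $A$ and $B$ by $r(A)=-b$ and $r(B)=0$. Then $\ell$ has a local maximum at $A$ and a local minimum at $B$.

\subsection{The reduced flow}
Given $s_0<s_1<s_2<s_3<s_4:=s_0+L$, put $I_j=(s_j,s_{j+1})$ and $r_j=r(s_j)$. The corresponding \emph{layered set} is $(I_1\cup I_3)\times\T^{d-1}$. We call $I_1$ the \emph{film}, and we use the variables
\[
z=\tfrac12(s_1+s_2),\qquad w=s_2-s_1,\qquad y=(w,s_0,s_3),\qquad x=(z,y).
\]
We write $E(x)$ for the layered set, and we work in the compact set
\[
\mathcal X=\{|r(z)|\le\tfrac1{10},\ |w|\le\tfrac1{10},\ |r_0+1|\le\tfrac12,\ |r_3-1|\le\tfrac12\}.
\]
There the intervals $I_0,I_2,I_3$ have length at least $\frac14$.

The weighted mean curvature of the $i$-th interface is $H_i=(-1)^i\ell'(s_i)$. Let $\rho_j=\rho_+$ for even $j$ and $\rho_j=\rho_-$ for odd $j$. If $\phi$ is harmonic between the interfaces and $\phi(s_i)=H_i$, then $\rho k\phi'$ takes on $I_j$ the value
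\[
q_j(x)=\rho_j\frac{H_{j+1}-H_j}{r_{j+1}-r_j}=(-1)^j\varepsilon\rho_j\frac{p(r_j)+p(r_{j+1})}{r_{j+1}-r_j}.
\]
Thus \eqref{eq:system} reduces to $(-1)^i\dot s_i=q_i-q_{i-1}$, with indices modulo $4$. Equivalently,
\begin{equation}\label{eq:ODE}
w\dot z=\cF(x),\qquad \dot y=\cG(x),
\end{equation}
where
\[
\cF=\tfrac w2(q_0+q_2)-wq_1,\qquad \cG=(q_2-q_0,\ q_0-q_3,\ q_2-q_3).
\]
The function $wq_1$ is smooth and even in $w$. Hence $\cF$ and $\cG$ are smooth near $\mathcal X$, also for $w\le0$, and
\begin{equation}\label{eq:F0}
\cF=\cF_0(z):=2\varepsilon\rho_-k(z)\,p(r(z)),\qquad \partial_w\cF=\tfrac12(q_0+q_2)\qquad\text{at }w=0 .
\end{equation}
We set $\Lambda=\varepsilon\rho_+$.

\subsection{One step of the scheme}
The minimization in \eqref{eq:scheme} is over all sets. The next result shows that it nevertheless reduces to an implicit Euler step for \eqref{eq:ODE}, and it identifies the sign of the leading error.

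\begin{proposition}\label{prop:step}
There is $c_0>0$ with the following property. Let $x\in\mathcal X$, $w>0$ and $h\le c_0w^{10}$. Then \eqref{eq:scheme} with $E^h_{n-1}=E(x)$ has a unique minimizer, and it is a layered set $E(x')$. With $\delta_i=s_i'-s_i$ and $v=\max_i|\delta_i|/h$, we have $v\le C/w$ and
\begin{equation}\label{eq:step}
\frac{y'-y}{h}=\cG(x')+O(hv^2),\qquad w'\,\frac{z'-z}{h}=\cF(x')+e,\qquad |e|\le Chv^2 .
\end{equation}
If moreover $\delta_1,\delta_2>0$ and $q_0(x'),q_2(x')\ge\Lambda/2$, then
\begin{equation}\label{eq:sign}
e\ge c\,\frac{\delta_2^2}{h}-Cwhv^2 .
\end{equation}
The constants do not depend on $x$.
\end{proposition}

\begin{proof}
Write $E=E(x)$, and let $J(F)=\frac1{2h}\sd^2(F,E)+P(F)$.

\emph{Step 1: Convexity of the distance.} Let $F$ be a layered set with $|F|=|E|$. We claim that $\phi=\phi_{F,E}$ depends only on $s$, and that for every set $\tilde F$ with $|\tilde F|=|E|$,
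\begin{equation}\label{eq:convex}
\frac{\sd^2(\tilde F,E)-\sd^2(F,E)}{2h}\ge-\int_M\phi\,(\chi_{\tilde F}-\chi_F)+\frac ch\|\chi_{\tilde F}-\chi_F\|^2_{H^{-1}} .
\end{equation}
In case (H) this follows by expanding the square.

In case (W), use the arclength coordinate $\tau$, with $\mathrm d\tau=k^{-1/2}\dd s$. The optimal map on the circle from $\rho_F\dd s$ to $\rho_E\dd s$ lifts to an increasing map $S(\tau)=\tau-\varphi'(\tau)$ with $\varphi$ periodic \cite{Cordero}. Both densities are bounded above and below, so $c\le S'\le C$. Hence $\frac12\tau^2-\varphi$ is uniformly convex. With $\varphi^c(\tilde\tau)=\min_\tau\{\frac12|\tau-\tilde\tau|^2-\varphi(\tau)\}$, it follows that
\[
\tfrac12|\tau-\tilde\tau|^2\ge\varphi(\tau)+\varphi^c(\tilde\tau)+c\,|\tau-S^{-1}\tilde\tau|^2 .
\]
The metric of $M$ lies between $\mathrm d\tau^2+c|\mathrm d\theta|^2$ and $\mathrm d\tau^2+C|\mathrm d\theta|^2$. Extend $S$ to $M$ by keeping $\theta$ fixed. Then for $X,Y\in M$,
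\[
\tfrac12\dist^2(X,Y)\ge\varphi(X)+\varphi^c(Y)+c\dist^2(X,S^{-1}Y),
\]
with equality if $Y=SX$. So $\varphi=-h\phi$ is the Kantorovich potential on $M$. Integrate the inequality against an optimal plan from $\rho_{\tilde F}$ to $\rho_E$. The last term contributes at least $c\,\sd^2(\tilde F,F)$, and \eqref{eq:loeper} gives \eqref{eq:convex}.

\emph{Step 2: The best layered competitor.} Let $F=E(x')$ minimize $J$ among layered sets with $|F|=|E|$ and $|\delta_i|\le w/8$. Test $\chi_F-\chi_E$ with a cutoff function that equals $1$ within distance $w/8$ of $s_i$ and vanishes beyond distance $w/2$. This gives $|\delta_i|\le Cw^{-1/2}\sd(F,E)$. Since $J(F)\le J(E)$, we also have $\sd^2(F,E)\le Ch\max_i|\delta_i|$. Therefore $v\le C/w$. In particular $hv\ll w$ if $c_0$ is small, and the constraints $|\delta_i|\le w/8$ are inactive. By \eqref{eq:firstvar}, after adding a constant to $\phi$,
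\begin{equation}\label{eq:EL}
\phi(s_i')=H_i':=(-1)^i\ell'(s_i'),\qquad i=0,\dots,3 .
\end{equation}

\emph{Step 3: The difference equations.} In case (H), put $Q=D=hk\phi'$. In case (W), write $S$ in the coordinate $s$ and put
\[
Q(s)=\int_s^{S(s)}\rho_E,\qquad D(s)=S(s)-s .
\]
In case (W) we have $h\phi'(s)=k(s)^{-1/2}\int_s^{S(s)}k^{-1/2}$. So in both cases
\[
Q'=\chi_F-\chi_E,\qquad hk\phi'=D+O(D^2).
\]
The function $Q$ vanishes at a critical point of $\phi$. Hence $|Q|+|D|\le Chv$ and $|\phi'|\le Cv$. On $I_j\cap I_j'$ the function $Q$ equals a constant $h\hat q_j$, and
\begin{equation}\label{eq:balance}
(-1)^i\delta_i=h(\hat q_i-\hat q_{i-1}).
\end{equation}
Moreover, $D=h\hat q_j/\rho_j$ on $I_j'$, except within distance $Chv$ of its endpoints. Integrating $\phi'$ over $I_j'$ and using \eqref{eq:EL}, we find
\[
H'_{j+1}-H'_j=\frac{\hat q_j}{\rho_j}(r'_{j+1}-r'_j)+e_j,
\]
where
\begin{equation}\label{eq:ej}
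e_j=\frac1h\int_{I_j'}\Big(D-\frac{h\hat q_j}{\rho_j}\Big)\frac{\mathrm ds}{k}+O(|I_j'|\,hv^2)=O(hv^2).
\end{equation}
Thus $\hat q_j=q_j(x')-\rho_je_j/(r'_{j+1}-r'_j)$. Inserting this in \eqref{eq:balance} gives \eqref{eq:step} with
\begin{equation}\label{eq:e}
e=\frac{\rho_-w'}{r_2'-r_1'}\,e_1+O(whv^2).
\end{equation}

\emph{Step 4: The sign of the error.} Assume $\delta_1,\delta_2>0$ and $q_0(x'),q_2(x')\ge\Lambda/2$. Then $\hat q_0,\hat q_2>0$, because $hv^2\le Cc_0$. By \eqref{eq:ej} and \eqref{eq:e}, it suffices to show that on $I_1'$ the function $D-h\hat q_1/\rho_-$ is nonnegative and has integral at least $c\delta_2^2$. In case (H) it equals $(s-s_2)_+$, and we are done.

In case (W) we have $S'=\rho_-/\rho_E(S)$ on $I_1'$. So $D$ is nondecreasing there, and $D'=1/\rho_+$ wherever $S(s)>s_2$. At the left endpoint,
\[
Q(s_1')=h\hat q_1=h\hat q_0-\delta_1\ge-\rho_-\delta_1=\int_{s_1'}^{s_1}\rho_E .
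\]
Hence $S(s_1')\ge s_1$, and so $D(s_1')=h\hat q_1/\rho_-$. At the right endpoint, $Q(s_2')=h\hat q_2>0$, so $S(s_2')>s_2+\delta_2$. Since $S'\le C$, we get $S>s_2$ on $(s_2'-c\delta_2,s_2')$. This proves \eqref{eq:sign}.

\emph{Step 5: Global minimality.} We use a calibration, as in \cite{FHLS}. Let $N_i=(s_i'-\frac w8,s_i'+\frac w8)$. Choose a smooth function $\xi(s)$, supported in $\bigcup_iN_i$, such that
\[
0\le(-1)^i\xi\le1\ \text{ on }N_i,\qquad \xi(s_i')=(-1)^i,\qquad w|\xi'|+w^2|\xi''|\le C .
\]
For any set $\tilde F$ of finite perimeter with $|\tilde F|=|E|$, define
\[
\psi=\chi_{\tilde F}-\chi_F,\qquad \mathsf X=P(\tilde F)-\int_{\tilde F}(\ell\xi)'\dd s\dd\theta .
\]
Since $P(F)=\int_F(\ell\xi)'$, inequality \eqref{eq:convex} gives
\[
J(\tilde F)-J(F)\ge\mathsf X+\int_M\big((\ell\xi)'-\phi\big)\psi+\frac ch\|\psi\|_{H^{-1}}^2 .
\]
By \eqref{eq:EL} and $\xi'(s_i')=0$, the function $(\ell\xi)'-\phi$ vanishes at each $s_i'$. Its Lipschitz constant is at most $Cw^{-2}$. So it is bounded by $Cw^{-2}\mathfrak d$, where $\mathfrak d(s)=\min_i|s-s_i'|$. Lemma~\ref{lem:interp} in Appendix~\ref{app:interp} states that $\mathsf X\ge0$ and
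\[
\int_M|\psi|\,\mathfrak d\le C\lambda\mathsf X+C\lambda^{-4}\|\psi\|^2_{H^{-1}}\qquad\text{for }0<\lambda\le w/100 .
\]
Taking $\lambda$ to be a small multiple of $w^2$, we obtain
\[
J(\tilde F)-J(F)\ge\tfrac12\mathsf X+\Big(\frac ch-\frac C{w^{10}}\Big)\|\psi\|^2_{H^{-1}} .
\]
For small $c_0$ this is positive unless $\tilde F=F$.
\end{proof}

\section{Proof of Theorem~\ref{thm:main}: Loss of perimeter}\label{sec:loss}

\subsection{The initial set}
Let $x_A=(A,y_A)$ be the state with $z=A$, $w=0$, $r_0=-1$ and $r_3=1$. By \eqref{eq:p}, $q_0=\Lambda/(1-b)$ and $q_2=\Lambda/(1+b)$ there. Together with \eqref{eq:F0}, this gives at $x_A$
\[
\cF=\partial_{s_0}\cF=\partial_{s_3}\cF=0,\qquad \partial_z\cF=\Lambda,\qquad \partial_w\cF=\frac{\Lambda}{1-b^2},
\]
and the first component of $\cG$ is
\[
\cG_1(x_A)=-\beta,\qquad \beta:=\frac{2b\Lambda}{1-b^2}<\frac{\Lambda}{99}.
\]

The smooth vector field $(\cF,w\cG)$ vanishes at $x_A$, and its linearization has the eigenvalues $\Lambda,-\beta,0,0$. By the stable manifold theorem \cite{Kelley}, there is an invariant $C^3$ curve through $x_A$ tangent to the eigenvector for $-\beta$. This eigenvector has $w$-component $1$ and $z$-component $-\partial_w\cF/(\Lambda+\beta)$. So the curve is a graph over $w$, and we parametrize it by solving $\dot w=\cG_1$. This yields a $C^2$ solution $x^*$ of \eqref{eq:ODE} which passes through $x_A$ with
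\[
\dot w^*=-\beta,\qquad \dot z^*=\frac{\beta\,\partial_w\cF}{\Lambda+\beta}>0.99\,\beta .
\]

Fix $\kappa\in(0,b/2)$ such that on the cube $U=\{|x-x_A|_\infty\le\kappa\}$,
\begin{equation}\label{eq:U}
\partial_z\cF\ge0.9\Lambda,\qquad |\cG_1+\beta|\le\beta/20,\qquad q_0,q_2\ge\Lambda/2 .
\end{equation}
We shift time so that $x^*(t_0)=x_A$, where $t_0>0$ is small. Then on $[0,3t_0]$ we have $|x^*-x_A|\le Ct_0$ and $\dot z^*\ge0.9\beta$. The initial set is
\[
E_0=E(x^*(0)).
\]
For $t<t_0$ the sets $E(x^*(t))$ form a smooth solution of \eqref{eq:system}, whose film closes at time $t_0$. We write $E^h_n=E(x_n)$ as long as Proposition~\ref{prop:step} applies.

\subsection{Amplification of the truncation error}

\begin{lemma}\label{lem:escape}
If $t_0$ is small enough, there is $c_*>0$ such that the following holds. For all small $h$ there is an index $n_1$ such that Proposition~\ref{prop:step} determines $x_n$ for $n\le n_1$, and
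\[
w_{n_1}\ge c_*h^{1/20},\qquad A+\kappa/4\le z_{n_1}\le A+\kappa .
\]
As $h\to0$, we have $n_1h\to t_0$, $y_{n_1}\to y_A$, and $x_{\lfloor t/h\rfloor}\to x^*(t)$ for $t<t_0$.
\end{lemma}

\begin{proof}
In this proof $c$ and $C$ are independent of $t_0$. The symbol $o(1)$ refers to $h\to0$ with $t_0$ fixed, uniformly in $n$. Put
\[
\zeta_n=z_n-z^*(nh),\qquad \upsilon_n=y_n-y^*(nh).
\]
We show by induction that, up to and including the first index at which $\zeta_m\ge\kappa/2$,
\begin{equation}\label{eq:ind}
\begin{gathered}
x_m\in U,\qquad 0.9\beta h\le w_{m-1}-w_m\le1.1\beta h,\qquad \zeta_m\ge\zeta_{m-1},\\
(\zeta_m+c_1h)\,w_m^{20}\ge(\zeta_{m-1}+c_1h)\,w_{m-1}^{20}.
\end{gathered}
\end{equation}
Here $c_1\in(0,1)$ is independent of $t_0$ and $h$.

Suppose that \eqref{eq:ind} holds for $1\le m\le n$ and that $\zeta_n<\kappa/2$. Since $\zeta_0=0$, the last inequality gives
\begin{equation}\label{eq:wlower}
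w_n\ge c_*h^{1/20},\qquad c_*=c_1^{1/20}w_0 .
\end{equation}
The second one gives $w_n\le w_0\le1.1\beta t_0$ and $nh\le2t_0$. So Proposition~\ref{prop:step} applies to $x_n$. The velocity $v$ of this step satisfies $hv^2=o(1)w_n$, and $w_{n+1}=(1+o(1))w_n$. The increments of $y$ are $O(h)$, so $|y_{n+1}-y_A|\le Ct_0$. Hence $x_{n+1}\in U$, and \eqref{eq:U} gives the bounds on $w_n-w_{n+1}$. With $\dot\zeta:=(\zeta_{n+1}-\zeta_n)/h$, we also have $v\le C(1+|\dot\zeta|)$.

\emph{The error in $y$.} By \eqref{eq:step}, for $1\le m\le n+1$,
\[
|\upsilon_m-\upsilon_{m-1}|\le Ch\big(|\zeta_m|+|\upsilon_m|+h\big)+C(\zeta_m-\zeta_{m-1})^2 .
\]
The increments of $\zeta$ are $o(1)$, and they are nonnegative for $m\le n$. Thus their squares sum to at most $o(1)\zeta_n+h|\dot\zeta|$. Gronwall's inequality yields
\begin{equation}\label{eq:ups}
|\upsilon_{n+1}|\le Ct_0(\zeta_n+h)+Ch|\dot\zeta| .
\end{equation}

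\emph{The error in $z$.} Subtract \eqref{eq:ODE} for $x^*$ at time $(n+1)h$ from \eqref{eq:step}. For some $a\in[0.9\Lambda,C]$ we get
\[
w_{n+1}\dot\zeta=a\,\zeta_{n+1}+O(|\upsilon_{n+1}|)+O(w_{n+1}h)+e .
\]
By \eqref{eq:ups}, and for small $t_0$, this implies
\begin{equation}\label{eq:zeta}
\big(w_{n+1}+O(h)\big)\dot\zeta\ge0.8\Lambda\,\zeta_n-Ct_0h+e .
\end{equation}
The crude bound $|e|\le Chv^2$ already gives $\dot\zeta\ge-o(1)$. Therefore the right face of the film advances:
\[
\frac{\delta_2}{h}=\frac{z_{n+1}-z_n}{h}+\frac{w_{n+1}-w_n}{2h}\ge0.9\beta+\dot\zeta-0.55\beta\ge c\,(1+v).
\]
Also $\delta_1>\delta_2$, because $w$ decreases. So \eqref{eq:sign} applies and gives
\[
e\ge ch(1+v^2)-Ct_0hv^2\ge ch
\]
for small $t_0$. Returning to \eqref{eq:zeta}, and decreasing $t_0$ once more, we find $c_1$ such that
\[
w_{n+1}\dot\zeta\ge\tfrac12\Lambda(\zeta_n+c_1h).
\]
With $\mu=h/w_{n+1}=o(1)$ and $\Lambda>99\beta$, this gives
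\[
\frac{\zeta_{n+1}+c_1h}{\zeta_n+c_1h}\ge1+\tfrac12\Lambda\mu\ge(1+1.1\beta\mu)^{20}\ge\Big(\frac{w_n}{w_{n+1}}\Big)^{20}.
\]
The induction is complete.

Since $w_n$ stays positive and decreases at a fixed rate, there is a first index $n_1$ with $\zeta_{n_1}\ge\kappa/2$. The bounds on $w_{n_1}$ and $z_{n_1}$ follow from \eqref{eq:ind}, as in \eqref{eq:wlower}.

On $[0,t]$ with $t<t_0$, the system \eqref{eq:ODE} is regular along $x^*$, and \eqref{eq:step} is its implicit Euler scheme up to a local error $O(h^2)$. So $x_n=x^*(nh)+O(h)$ there, with a constant depending on $t$. Hence $\liminf n_1h\ge t_0$. As $w^*(t)\to0$ for $t\uparrow t_0$, the bound on the rate of $w$ gives $n_1h\to t_0$. Then $y_{n_1}\to y_A$, because the increments of $y$ are $O(h)$.
\end{proof}

\subsection{The hidden film}
From now on $t_0$ is fixed, and we consider times in a fixed bounded interval. At $z=B$ and $w=0$, condition \eqref{eq:p} gives $q_0=\Lambda$ and $q_2=\Lambda+\cN$, where
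\[
\cN=\Lambda\Big(\frac{p(r_3)}{r_3}-1\Big).
\]
The net flux $\cN$ vanishes for $r_3\le\frac{11}{10}$ and is positive for $r_3>\frac{11}{10}$. Thus on $\mathcal X$,
\begin{equation}\label{eq:GB}
\cG=(\cN,\ \Lambda-q_3,\ \Lambda+\cN-q_3)+O(|z-B|+|w|),
\end{equation}
where $q_3<0$ depends only on $s_0$ and $s_3$. By \eqref{eq:p} and \eqref{eq:F0}, there is also $c_2>0$ with
\begin{equation}\label{eq:well}
\cF_0(z)\operatorname{sign}(B-z)\ge c_2|z-B|\qquad\text{for }A+\kappa/8\le z\le B+\kappa .
\end{equation}

For a small constant $\bar w>0$, let
\[
\mathcal V=\{x\in\mathcal X:\ A+\kappa/4\le z\le B+\kappa/2,\ \ h^{1/15}\le w\le\bar w\}.
\]
By Lemma~\ref{lem:escape}, $x_{n_1}\in\mathcal V$ for small $h$. Suppose that $x_{n_1},\dots,x_{n-1}\in\mathcal V$, and let $n_1<m\le n$. Proposition~\ref{prop:step} applies, with $hv^2\le w_m$ and $|z_m-z_{m-1}|=o(1)$. It gives
\begin{equation}\label{eq:zm}
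z_m-z_{m-1}=\frac h{w_m}\cF_0(z_m)+O(h).
\end{equation}
If $\bar w$ is small, \eqref{eq:well} and \eqref{eq:zm} show that $z_m$ cannot cross either end of $[A+\kappa/4,B+\kappa/2]$. For $a_m=|z_m-B|$ they also give
\begin{equation}\label{eq:am}
a_m\Big(1+\frac{c_2h}{w_m}\Big)\le a_{m-1}+Ch .
\end{equation}
We draw two consequences. Summing \eqref{eq:am}, we get
\begin{equation}\label{eq:sum}
\sum_{m=n_1+1}^n h\,\frac{a_m}{w_m}\le C .
\end{equation}
Iterating it, with $W=\max_{n_1\le m\le n}w_m$, we get
\begin{equation}\label{eq:adecay}
a_n\le\big(1+c_2h/W\big)^{-(n-n_1)}+CW .
\end{equation}

Let $\cN_m$ be the value of $\cN$ at $x_m$. By \eqref{eq:step} and \eqref{eq:GB},
\[
|w_m-w_{m-1}-h\cN_m|\le\omega_mw_m,\qquad \omega_m=Ch\Big(1+\frac{a_m}{w_m}\Big).
\]
We have $\omega_m=o(1)$, and $\sum_m\omega_m\le C$ by \eqref{eq:sum}. Since $\cN_m\ge0$, it follows that
\begin{equation}\label{eq:wcomp}
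c\Big(w_{n_1}+\sum_{m=n_1+1}^n h\cN_m\Big)\le w_n\le C\Big(w_{n_1}+\sum_{m=n_1+1}^n h\cN_m\Big).
\end{equation}
In particular $w_n\ge cc_*h^{1/20}>h^{1/15}$. So the discrete flow can leave $\mathcal V$ only if $w$ exceeds $\bar w$, or if $r_0$ or $r_3$ leaves its range in $\mathcal X$.

\subsection{Conclusion}
Let $\bar E(t)=(\bar s_3,\bar s_0+L)\times\T^{d-1}$ be the solution of \eqref{eq:system} without film that has $\bar r_0=-1$ and $\bar r_3=1$ at time $t_0$. It satisfies
\[
\dot{\bar s}_0=\dot{\bar s}_3=\Lambda\,\frac{p(\bar r_0)+p(\bar r_3)}{\bar r_3-\bar r_0}-q_3 .
\]
While $\bar r_3\le\frac{11}{10}$, we have $\bar r_0\in[-1,-0.8]$, and the right side equals $\Lambda-q_3>\Lambda$. Let $t_1$ be the time at which $\bar r_3=\frac{11}{10}$. The solution $\bar E$ stays smooth beyond $t_1$.

As long as the discrete flow has $r_3\le\frac{11}{10}$, we have $\cN_m=0$. Then \eqref{eq:wcomp} gives $w_n\le Cw_{n_1}\to0$, and \eqref{eq:sum} gives $\sum_mh(a_m+w_m)\to0$. By \eqref{eq:step}, \eqref{eq:GB} and Gronwall's inequality, $(s_0,s_3)$ converges uniformly to $(\bar s_0,\bar s_3)$. Hence the discrete flow stays in $\mathcal V$ until $r_3$ passes $\frac{11}{10}$, and this happens at a time $t_1+o(1)$. The increments of $y$ are $O(h)$. So we can fix $T>t_1$, independent of $h$, such that the flow stays in $\mathcal V$ up to time $T$. Proposition~\ref{prop:step} then gives uniqueness on $[0,T]$.

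Statement (i) is contained in Lemma~\ref{lem:escape}.

For $t\in(t_0,t_1]$, we have shown that $w\to0$ and $(s_0,s_3)\to(\bar s_0,\bar s_3)$, and $z\to B$ by \eqref{eq:adecay}. Therefore
\[
E^h(t)\to\bar E(t)\ \text{ in }L^1,\qquad P(E^h(t))\to P(\bar E(t))+2\ell(B).
\]
This is (ii). By lower semicontinuity and Fatou's lemma, the lower limit of the left side of \eqref{eq:LS} exceeds the right side by at least $t_1-t_0$.

Finally, if $T-t_1$ is small, then $a_m+w_m$ is small on $[t_1,T]$ by \eqref{eq:adecay}. So $s_3$ increases there with speed at least $\Lambda/2$, by \eqref{eq:GB}. For $t\in(t_1,T]$, the sum $\sum_mh\cN_m$ up to time $t$ is thus bounded below independently of $h$. By \eqref{eq:wcomp}, so is the width of the film. Every flat flow therefore has four distinct interfaces at time $t$, and
\[
P(E(t))\ge3.6\ge P(E(t_1))+1 .
\]
This is (iii). The last assertions of the theorem follow by taking $\varepsilon$ small. \qed

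\section{Proof of Theorem~\ref{thm:generic}: Perimeter convergence for rough potentials}\label{sec:generic}

The genericity of rough functions is Lemma~\ref{lem:baire} in Appendix~\ref{app:baire}. In this section $M=\T^2$ and $g$ is rough.

\subsection{Strict convergence under a bound on the potential}

\begin{proposition}\label{prop:strict}
Let $E_j\to E$ in $L^1$, where the sets $E_j$ have $C^2$ boundaries and bounded perimeters. Suppose that $H_\sigma+g=\phi_j$ on $\partial E_j$, for continuous functions $\phi_j$ that are bounded in $H^1(M)$. Then $P(E_j)\to P(E)$.
\end{proposition}

\begin{proof}
It suffices to argue along a subsequence. We use the flat coordinates of $\T^2$. In them $H_\sigma=a_1(x,\nu)\varkappa+a_2(x,\nu)$, where $\varkappa$ is the Euclidean curvature, $a_1>0$, and $a_1,a_2$ are smooth.

Follow $\partial E_j$ from any point until either the length or the change of direction reaches $\frac1{10}$. The resulting arc is a graph with slope less than $1$. By the trace theorem, $\phi_j$ is bounded in $H^{1/2}$ on the arc, uniformly in $j$. Hence $\varkappa$ is bounded in $L^2$ there. The change of direction is then at most $C$ times the square root of the length, so the arc has length at least $c$.

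It follows that $\partial E_j$ has boundedly many components, with lengths between $c$ and $C$. Their constant-speed parametrizations are bounded in $H^2$. Along a subsequence they converge in $C^1$, and weakly in $H^2$, to immersed closed curves $\gamma^1,\dots,\gamma^N$. With the limiting normals $\nu^i$, the measure $-D\chi_E$ is the sum of the push-forwards of $\nu^i$ times arclength along $\gamma^i$. If almost no point is covered twice, there is no cancellation in this sum, and $P(E)=\lim P(E_j)$.

Suppose instead that the points covered at least twice have positive length. Choose a point such that this is true in each of its neighborhoods. The finitely many branches through it are tangent to each other, since $\partial E_j$ is embedded. So in a small rectangle, for large $j$, the boundary $\partial E_j$ consists of graphs $u_j^1<\dots<u_j^m$ with alternating orientations. They converge in $C^1$, and weakly in $H^2$, to $u^1\le\dots\le u^m$. For some $i$, the set $Z=\{u^i=u^{i+1}\}$ has positive measure.

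Along a further subsequence, the traces of $\phi_j$ on these two graphs converge in $L^2$ to functions $\varphi^i,\varphi^{i+1}\in H^{1/2}$. The equation passes to the limit, so $H_\sigma+g=\varphi^l$ on the graph of $u^l$ for $l=i,i+1$. The two limits agree on $Z$, because
\[
\int_Z\big|\phi_j(\cdot,u_j^{i+1})-\phi_j(\cdot,u_j^i)\big|^2\le C\sup_Z\,(u_j^{i+1}-u_j^i)\,\|\nabla\phi_j\|_{L^2}^2\longrightarrow0 .
\]
Almost everywhere on $Z$, the first and second derivatives of $u^i$ and $u^{i+1}$ agree. The orientations are opposite, so the two values of $H_\sigma$ are opposite. Adding the two equations gives $g(\cdot,u^i)=\varphi^i$ almost everywhere on $Z$. Since $u^i\in H^2\subset C^{1,1/2}$, this contradicts the roughness of $g$.
\end{proof}

\subsection{Perimeter convergence}
Let $n\ge1$. By Lemma~\ref{lem:potential}, for fixed $h$ all terms in \eqref{eq:scheme} other than $P$ are Lipschitz continuous in $L^1$. The volume constraint can be removed as in \cite[Example 21.3]{Maggi}. So $E^h_n$ is an almost minimizer of the perimeter in isothermal coordinates. By \cite{Tamanini}, its boundary is a finite disjoint union of embedded closed $C^1$ curves.

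Inner variations and \eqref{eq:firstvar} show that $E^h_n$ satisfies \eqref{eq:weak2} with $\phi^h_n=\phi_{E^h_n,E^h_{n-1}}$, after adding a constant to this potential. As $\phi^h_n$ and $g$ are continuous, the curves are of class $C^2$, and $H_\sigma+g=\phi^h_n$ on them.

We bound the added constant as in \cite{LS}. The sets with volume $|E_0|$ and perimeter at most $C$ form a compact family in $L^1$. So there are finitely many smooth vector fields such that, for each such set $E$, one of them satisfies $\int_E\dv\xi\ge1$. Testing \eqref{eq:weak2} with that field gives $\|\phi^h_n\|_{H^1}\le C(1+\|\nabla\phi^h_n\|_{L^2})$. Let $\phi^h$ be the piecewise constant interpolation, with $\phi^h=0$ for $t<h$. By \eqref{eq:loeper} and \eqref{eq:apriori},
\begin{equation}\label{eq:phibound}
\int_0^T\|\phi^h(t)\|^2_{H^1}\dd t\le C .
\end{equation}

Fix $K>0$. By Proposition~\ref{prop:strict}, for every $t>0$,
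\[
\mathbf 1_{\{\|\phi^h(t)\|_{H^1}\le K\}}\,|P(E^h(t))-P(E(t))|\longrightarrow0 .
\]
These functions are uniformly bounded, and the remaining times have measure at most $C/K^2$ by \eqref{eq:phibound}. Letting $h\to0$ and then $K\to\infty$ proves \eqref{eq:L1conv}. In particular, $\mathcal E(E(\cdot))$ is an $L^1$-limit of nonincreasing functions.

\subsection{Passage to the limit in the equations}
This step is the same as in \cite{LS} and \cite[Section 6]{KLM}. Along a subsequence, $\phi^h\rightharpoonup\phi$ in $L^2(0,T;H^1)$, while $\chi_{E^h}$ and $\rho_{E^h}$ converge strongly in $L^2$. For smooth $\eta$, the definition of $\phi_n^h$ and a Taylor expansion give
\[
\int_M(\chi_{E^h_n}-\chi_{E^h_{n-1}})\eta=-h\int_M\rho_{E^h_n}\nabla\phi^h_n\cdot\nabla\eta+O\big(\sd^2(E^h_n,E^h_{n-1})\big).
\]
By \eqref{eq:apriori} the errors sum to $O(h)$, and \eqref{eq:weak1} follows. Next we integrate the discrete version of \eqref{eq:weak2} against a test function in time. The left side converges by \eqref{eq:L1conv} and Reshetnyak's continuity theorem \cite[Theorem 2.39]{AFP}. The right side converges by the convergences just stated. This gives \eqref{eq:weak2} for almost every $t$. \qed

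\appendix

\section{An interpolation inequality}\label{app:interp}

We use the notation of Step 5 in the proof of Proposition~\ref{prop:step}. Estimates of this kind appear in proofs of local minimality, for instance in \cite{AFM}. What matters here is the explicit power of $\lambda$.

\begin{lemma}\label{lem:interp}
We have $\mathsf X\ge0$, and for $0<\lambda\le w/100$,
\[
\int_M|\psi|\,\mathfrak d\le C\lambda\mathsf X+C\lambda^{-4}\|\psi\|^2_{H^{-1}},
\]
with $C$ independent of $w$.
\end{lemma}

\begin{proof}
We take the normal $\nu=(\nu_s,\nu_\theta)$ and the measure $\cH^{d-1}$ with respect to the flat metric $\mathrm ds^2+|\mathrm d\theta|^2$. The integrand of $P$ is then at least $\ell|\nu_s|+c|\nu_\theta|^2$, so
\[
\mathsf X\ge\int_{\partial^*\tilde F}\Big(c|\nu_\theta|^2+\ell\,(|\nu_s|-\xi\nu_s)\Big)\dd\cH^{d-1}\ge0 .
\]
For almost every $\theta$, the jump points of $\chi_{\tilde F}(\cdot,\theta)$ are the points of $\partial^*\tilde F$ on that line, and their orientation is the sign of $\nu_s$ \cite[Theorem 3.108]{AFP}. Call a jump \emph{regular} if it lies in some $N_i$ and has orientation $(-1)^i$. Let $N(\theta)$ be the number of the other jumps. At each of these $\xi\nu_s\le0$, so the area formula gives
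\begin{equation}\label{eq:excess}
\int_{\partial^*\tilde F}|\nu_\theta|^2\dd\cH^{d-1}+\int_{\T^{d-1}}N\dd\theta\le C\mathsf X .
\end{equation}
Orientations alternate along a line. Hence each line has at most $4+2N(\theta)$ jumps.

\emph{Step 1: Estimate on lines.} Let $\psi_\lambda$ be the mollification of $\psi$ in $s$ at scale $\lambda$. We claim that for almost every $\theta$,
\begin{equation}\label{eq:line}
\int|\psi|\,\mathfrak d\dd s\le C\lambda N(\theta)+C\int\psi_\lambda^2\dd s .
\end{equation}
If $N(\theta)\ge1$, then $\psi(\cdot,\theta)$ has at most $CN(\theta)$ jumps. So \eqref{eq:line} follows from $|\psi|=\psi^2\le2(\psi-\psi_\lambda)^2+2\psi_\lambda^2$.

If $N(\theta)=0$, each $N_i$ contains at most one jump, and there are no others. Then $\{\psi\ne0\}$ consists of intervals of two kinds. The first kind lies between $s_i'$ and the jump in $N_i$, and $\psi$ vanishes on the rest of the $\frac w4$-neighborhood of $s_i'$. If its length is $\delta$, it contributes $\delta^2/2$ to the left side. Moreover $\delta=|\int\psi_\lambda|$ over that neighborhood, so $\delta^2\le\int\psi_\lambda^2$ there. The second kind is a whole interval $I_j'$, and $|\psi_\lambda|=1$ on at least half of it. This proves \eqref{eq:line}.

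\emph{Step 2: Estimate across lines.} Project the measure $|\nu_\theta|\,\cH^{d-1}\llcorner\partial^*\tilde F$ to $\T^{d-1}$, and write the result as $\mathfrak a\dd\theta+\mathfrak m$. Here $\mathfrak a$ collects the points with $|\nu_\theta|\le\frac12$ on lines with $N=0$. It is a sum of at most four terms $|\nu_\theta|/|\nu_s|$, so $\|\mathfrak a\|_{L^2}^2\le C\mathsf X$ by \eqref{eq:excess}. The points with $|\nu_\theta|>\frac12$ contribute at most $C\int|\nu_\theta|^2$ to the mass of $\mathfrak m$. The remaining points contribute at most $C\int N$. Hence $\mathfrak m(\T^{d-1})\le C\mathsf X$.

Since $\chi_F$ does not depend on $\theta$, for every $s$ we have
\[
|D_\theta\psi_\lambda(s,\cdot)|\le C\lambda^{-1}(\mathfrak a\dd\theta+\mathfrak m).
\]
Let $\tilde\psi$ be the mollification of $\psi_\lambda$ in $\theta$ at scale $\lambda^2$, with kernel $\eta_{\lambda^2}$. With the probability density $\tilde\eta=\int_0^1\eta_{t\lambda^2}\dd t$, the fundamental theorem of calculus gives
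\[
|\psi_\lambda-\tilde\psi|\le C\lambda\,(\mathfrak a*\tilde\eta+\mathfrak m*\tilde\eta).
\]
The left side is also at most $2$. Therefore
\[
|\psi_\lambda-\tilde\psi|^2\le C\lambda^2(\mathfrak a*\tilde\eta)^2+C\lambda\,\mathfrak m*\tilde\eta ,
\]
and $\|\psi_\lambda-\tilde\psi\|_{L^2}^2\le C\lambda\mathsf X$. Finally, $\|\tilde\psi\|_{L^2}\le C\lambda^{-2}\|\psi\|_{H^{-1}}$. Integrating \eqref{eq:line} in $\theta$ and using \eqref{eq:excess} completes the proof.
\end{proof}

\section{Rough potentials are generic}\label{app:baire}

\begin{lemma}\label{lem:baire}
For $0\le\alpha<\frac12$, the rough functions form a dense $G_\delta$ subset of $c^\alpha(\T^2)$.
\end{lemma}

\begin{proof}
Let $\mathcal K_n$ be the set of $g\in c^\alpha$ for which there are $\gamma$ and $\varphi$ with
\[
\|\gamma'\|_{C^{1/2}}\le n,\qquad|\gamma'|\ge\tfrac1n,\qquad\|\varphi\|_{H^{1/2}}\le n,\qquad|\{g\circ\gamma=\varphi\}|\ge\tfrac1n .
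\]
The rough functions are the complement of $\bigcup_n\mathcal K_n$. Each $\mathcal K_n$ is closed. Indeed, the admissible $\gamma$ are compact in $C^1$, the admissible $\varphi$ are compact in $L^2$, and the measure of the zero set is upper semicontinuous under convergence in $L^2$. By Baire's theorem, it remains to show that $\mathcal K_n$ has empty interior.

The function $\Psi(x)=\cos2\pi x_1+2\cos2\pi x_2$ is analytic and nonconstant on every line. By compactness,
\[
\omega(\delta):=\sup_{x\in\T^2,\ a\in\R,\ 1/n\le|V|\le n}\big|\{t\in[0,1]:|\Psi(x+tV)-a|\le\delta\}\big|
\]
tends to $0$ with $\delta$. Fix $\delta$ with $\omega(2\delta)<\frac1{2n}$. Given a smooth $g_0$ and $\mu>0$, put
\[
g=g_0+\mu\lambda^{-\alpha}\Psi(\lambda\,\cdot),\qquad\lambda\in\mathbb N .
\]
Then $\|g-g_0\|_{C^\alpha}\le C\mu$. We show that $g\notin\mathcal K_n$ for large $\lambda$.

Let $\gamma$ and $\varphi$ satisfy the first three conditions, and put $\tilde\varphi=\varphi-g_0\circ\gamma$. Divide $[0,1]$ into $\lambda$ equal intervals, and let $\bar\varphi$ be the average of $\tilde\varphi$ on each of them. The fractional Poincar\'e inequality gives $\|\tilde\varphi-\bar\varphi\|^2_{L^2}\le C/\lambda$, where $C$ depends on $n$ and $g_0$. So $|\tilde\varphi-\bar\varphi|\le\delta\mu\lambda^{-\alpha}$ outside a set of measure at most $C(\delta\mu)^{-2}\lambda^{2\alpha-1}$.

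At the other points where $g\circ\gamma=\varphi$, we have $|\Psi(\lambda\gamma)-\mu^{-1}\lambda^\alpha\bar\varphi|\le\delta$. On each interval, $\lambda\gamma$ differs from an affine map by at most $n\lambda^{-1/2}$. For large $\lambda$, these points therefore fill at most a fraction $\omega(2\delta)$ of the interval. Altogether,
\[
|\{g\circ\gamma=\varphi\}|\le\omega(2\delta)+C(\delta\mu)^{-2}\lambda^{2\alpha-1}<\tfrac1n
\]
for large $\lambda$, uniformly in $\gamma$ and $\varphi$. Since smooth functions are dense in $c^\alpha$ and $\mu$ is arbitrary, $\mathcal K_n$ has empty interior.
\end{proof}

\begin{thebibliography}{99}
\bibitem{Luckhaus} S.~Luckhaus. Solutions for the two-phase Stefan problem with the Gibbs--Thomson law for the melting temperature. \emph{European J. Appl. Math.}, 1:101--111, 1990.
\end{thebibliography}

\end{document}
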